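# Finite Lie rank and realization: a proof by one triangular system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossman and Larson proved that a functional $p$ on a primitively generated bialgebra in characteristic $0$ has finite Lie rank if and only if it is differentially produced by a power series algebra in finitely many variables. Their proof rests on the Milnor–Moore and Poincaré–Birkhoff–Witt theorems. We prove the full theorem directly from the definitions, using neither. The variables are translates of $p$ itself, and the realization is found by solving a triangular linear system.

## 1. The theorem

Let $H$ be a bialgebra over a field $k$, and let
$$P=\{a\in H:\Delta a=a\otimes1+1\otimes a\}$$
be its space of primitive elements. The dual $H^*$ is an algebra with product $(qr)(h)=(q\otimes r)(\Delta h)$. Its unit, written $\mathbf 1$, is the counit of $H$. For $q\in H^*$ and $g,h\in H$, put
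$$(q\leftharpoonup h)(g)=q(hg),\qquad (h\rightharpoonup q)(g)=q(gh).$$
The *Lie rank* of $p\in H^*$ is $\dim(P\rightharpoonup p)$.

A *right $H$-module algebra* is an algebra $A$, not necessarily commutative, with a right $H$-module structure such that $(rs)\cdot h=\sum(r\cdot h_{(1)})(s\cdot h_{(2)})$. An algebra $A$ with augmentation $\epsilon:A\to k$ *differentially produces* $p$ if it has such a structure and contains an element $f$ with $p(h)=\epsilon(f\cdot h)$ for all $h\in H$.

**Theorem** (Grossman–Larson [GL, Theorem 1.1]). *Suppose that $k$ has characteristic $0$ and that $P$ generates $H$ as an algebra. For $p\in H^*$, the following are equivalent.*

1. *$p$ has finite Lie rank.*
2. *$p$ is differentially produced by an augmented algebra for which $\ker\epsilon/(\ker\epsilon)^2$ is finite-dimensional.*
3. *$p$ is differentially produced by a subalgebra of $H^*$ isomorphic to $k[[x_1,\dots,x_N]]$ for some $N$.*

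The proof also shows that the least possible $N$ is the Lie rank.

## 2. Previous proofs and what is new

For the free associative algebra, this is the formal part of Fliess's realization theorem [F1, F2], whose proof was simplified by Reutenauer [R]. The simplest proof I know of the general statement is that of [GL], which generalizes and simplifies those two. Its main implication, (1)⇒(3), uses four ingredients:

- the Milnor–Moore theorem $H\cong U(P)$ [MM];
- the Poincaré–Birkhoff–Witt (PBW) theorem for $P$, which may be infinite-dimensional;
- the identification of $U(P)^*$ with a power series algebra, through the topological dual of a PBW basis;
- a monomial basis of the left ideal $HL$, where $L$ is the annihilator of $p$ in $P$.

A related route goes through the Guillemin–Sternberg realization theorem [GS], which Blattner reproved [B] and Draisma made explicit (see [D]). Beauchard, Le Borgne and Marbach [BLM] recently gave a direct proof of the explicit formula, and also treated output realization and convergence. The constructions in [B, D, BLM] also rely on PBW. Applying them to a general $H$ requires Milnor–Moore as well.

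**What is new** is a proof of (1)⇒(3) that uses none of the four ingredients and cites no theorem. The proof in [GL] needs a PBW basis in order to manufacture coordinates. We observe that the hypothesis on $p$ already supplies them. If $p$ has Lie rank $N$, there are $e_1,\dots,e_N\in P$ and $h_1,\dots,h_N\in H$ with $p(h_je_i)=\delta_{ij}$. We show directly that the functionals
$$y_j=(p\leftharpoonup h_j)-p(h_j)\mathbf 1$$
are the variables of the required power series algebra. No enveloping algebra is formed, and no basis of $L$, $P$ or $H$ is chosen.

**Credit.** The algebra $R$ below is the one used in [GL], and goes back to [B, R]. Taking derivatives of the output as coordinates on a given system is standard in observability theory [HK]. Step 2 is the reordering argument familiar from the easy, spanning half of PBW. The count in Step 3 is of the kind classically used to show that products of primitives are independent (compare [MM] and [FS, Proposition 4.1]). The two easy implications are proved essentially as in [GL].

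## 3. The proof

### The Leibniz rule

It is immediate from the definition of $P$ that $\mathbf 1(a)=0$ and $ab-ba\in P$ for $a,b\in P$. A *word of length $n$* is a product $a_1\cdots a_n$ of *letters* $a_i\in P$. The empty word is $1$. By hypothesis, words span $H$.

The iterated coproduct $H\to H^{\otimes m}$ is multiplicative and sends a letter $a$ to the sum of the $m$ tensors $1\otimes\cdots\otimes a\otimes\cdots\otimes1$. Hence, for $q_1,\dots,q_m\in H^*$,
$$(q_1\cdots q_m)(a_1\cdots a_n)=\sum q_1(w_1)\cdots q_m(w_m).\tag{$*$}$$
The sum runs over the $m^n$ ways of dealing the $n$ letters to the $m$ factors, and $w_j$ is the product, in their original order, of the letters dealt to $q_j$. In particular, $H^*$ is commutative.

The identity $\Delta(hg)=\Delta(h)\Delta(g)$ shows that $\leftharpoonup$ makes $H^*$ a right $H$-module algebra. It has the augmentation $\epsilon(q)=q(1)$.

### (1) implies (3)

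Let $p$ have Lie rank $N$, and let $L=\{a\in P:a\rightharpoonup p=0\}$. Write
$$P=ke_1\oplus\cdots\oplus ke_N\oplus L,$$
and define
$$R=\{q\in H^*: q(hl)=0\text{ for all }h\in H,\ l\in L\}.$$
This subspace contains $\mathbf 1$ and $p$, and is stable under $\leftharpoonup$. It is closed under products by $(*)$: if a word ends in $l\in L$, then the factor that is dealt this last letter receives a word ending in $l$.

Since $p(h)=\epsilon(p\leftharpoonup h)$, the subalgebra $R$ differentially produces $p$. It remains to show that $R\cong k[[x_1,\dots,x_N]]$.

**Step 1: coordinates.** The $N$ functionals $h\mapsto p(he_i)$ are linearly independent, so there are $h_1,\dots,h_N\in H$ with $p(h_je_i)=\delta_{ij}$. Put $y_j=(p\leftharpoonup h_j)-p(h_j)\mathbf 1$. Then
$$y_j\in R,\qquad y_j(1)=0,\qquad y_j(e_i)=\delta_{ij}.$$
For $\alpha\in\mathbb N^N$, write $e^\alpha=e_1^{\alpha_1}\cdots e_N^{\alpha_N}$ and $y^\alpha=y_1^{\alpha_1}\cdots y_N^{\alpha_N}$. As usual, $|\alpha|=\sum\alpha_i$ and $\alpha!=\prod\alpha_i!$.

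**Step 2: if $q\in R$ vanishes on every $e^\alpha$, then $q=0$.** We use induction on the length of words, starting from $q(1)=q(e^0)=0$. Suppose that $q$ kills all words of length less than $n$. Then the multilinear form $q(a_1\cdots a_n)$ on $P$ is symmetric, because swapping adjacent letters $a,b$ changes the product by the shorter word $\cdots(ab-ba)\cdots$.

The form is therefore zero if some letter lies in $L$, as we can move that letter to the end. It is also zero if every letter is one of the $e_i$, as we can sort the letters. By multilinearity, it is identically zero.

**Step 3: the values of $y^\beta$.** Apply $(*)$ to the $|\beta|$ factors of $y^\beta$. Since $y_j(1)=0$, a term is zero unless every factor receives a letter. Thus
$$y^\beta(w)=0\quad\text{for every word $w$ of length less than }|\beta|.\tag{a}$$
On a word $e^\alpha$ with $|\alpha|=|\beta|$, every factor must receive exactly one letter, and a factor $y_j$ must receive $e_j$. This is possible only if $\alpha=\beta$, and then in $\alpha!$ ways. Thus
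$$y^\beta(e^\alpha)=\alpha!\,\delta_{\alpha\beta}\quad\text{if }|\alpha|=|\beta|.\tag{b}$$

**Step 4: the triangular system.** Let $F=\sum c_\beta x^\beta$ be a formal power series. By (a), the sum $F(y)=\sum c_\beta y^\beta$ has only finitely many nonzero terms on each element of $H$. It therefore defines a functional, which lies in $R$ because each $y^\beta$ does.

The map $F\mapsto F(y)$ is an algebra homomorphism. Indeed, to check $(FG)(y)=F(y)G(y)$ on a word of length $n$, we may by (a) and $(*)$ discard the terms of $F$ and $G$ of degree greater than $n$, and for polynomials the identity is clear.

Now let $q\in R$. By Step 2, $F(y)=q$ if and only if the two sides agree on every $e^\alpha$. By (a) and (b), this means
$$\alpha!\,c_\alpha+\sum_{|\beta|<|\alpha|}c_\beta\,y^\beta(e^\alpha)=q(e^\alpha)\qquad\text{for all }\alpha\in\mathbb N^N.\tag{T}$$
Since $\alpha!\ne0$ in $k$, this system has exactly one solution $(c_\alpha)$, by recursion on $|\alpha|$. Hence $F\mapsto F(y)$ is an isomorphism from $k[[x_1,\dots,x_N]]$ onto $R$. ∎

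### (3) implies (2)

The kernel of any augmentation of $k[[x_1,\dots,x_N]]$ is its unique maximal ideal $\mathfrak m=(x_1,\dots,x_N)$, and $\dim\mathfrak m/\mathfrak m^2=N$. ∎

### (2) implies (1)

Suppose that $p(h)=\epsilon(f\cdot h)$ with $f\in A$, and let $\mathfrak m=\ker\epsilon$. For $a\in P$, the functional $d_a(r)=\epsilon(r\cdot a)$ satisfies
$$d_a(rs)=d_a(r)\epsilon(s)+\epsilon(r)d_a(s),$$
so it kills $1$ and $\mathfrak m^2$. As $A=k1\oplus\mathfrak m$, the $d_a$ span a space of dimension at most $\dim\mathfrak m/\mathfrak m^2$. Finally,
$$(a\rightharpoonup p)(h)=p(ha)=d_a(f\cdot h),$$
so $a\rightharpoonup p$ is the image of $d_a$ under a fixed linear map. The Lie rank is therefore at most $\dim\mathfrak m/\mathfrak m^2$. ∎

This proves the theorem. The last bound also shows that the realization constructed above has the fewest possible variables.

## 4. Complements

These remarks are not needed for the proof.

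**Fliess's theorem.** We used only that $P$ consists of primitives, is a subspace closed under commutators, and generates $H$. So the proof works unchanged when $P$ is replaced throughout by any Lie subalgebra of $P$ that generates $H$. For $H=k\langle E_1,\dots,E_M\rangle$, we may take the Lie polynomials. This gives the formal version of Fliess's theorem without even using Friedrichs's theorem that all primitives are Lie polynomials.

**The realization is explicit.** A derivation of $k[[x_1,\dots,x_N]]$ maps $\mathfrak m^{n+1}$ into $\mathfrak m^n$, so it is determined by its values on the $x_j$. Hence $a\in P$ acts as the vector field $\sum_j b_j\,\partial/\partial x_j$, where $b_j$ solves (T) for $q=y_j\leftharpoonup a$. The observation $f$ solves (T) for $q=p$. Once the $e_i$ and $h_j$ are chosen, every coefficient is computed from finitely many values of $p$.

For example, let $H=k\langle E_1,E_2\rangle$, and let $p$ extract the coefficient of $E_1E_2$. Then $p$ is annihilated under $\rightharpoonup$ by $E_1$ and by all homogeneous Lie polynomials of degree at least $3$. We may take
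$$e_1=E_2,\qquad e_2=[E_1,E_2],\qquad h_1=E_1,\qquad h_2=1.$$
Then $y_1$ extracts the coefficient of $E_2$, and $y_2=p$. The realization is
$$E_1\mapsto x_1\frac{\partial}{\partial x_2},\qquad E_2\mapsto\frac{\partial}{\partial x_1},\qquad f=x_2.$$
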